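\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bba}{\mathbb A}
\newcommand{\bbp}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\Bb}{B_\bullet}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
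\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[Cycles for integral characteristic classes]{Algebraic cycles in $BG$ for all integral characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14C25, 14F42, 19E15, 55R40}

\begin{document}

\begin{abstract}
Lima-Filho represented the universal Chern classes by explicit cycles in the higher Chow complex of $\Bb GL_n$. We give one formula that does the same for every linear algebraic group $G$ over a field and every class in Totaro's Chow ring of $BG$. Over $\C$ we then prove that $CH^p(\Bb G;0)\cong H^{2p}(BG,\Z)$ and $CH^p(\Bb G;-1)\cong H^{2p+1}(BG,\Z)$. Thus every integral characteristic class is algebraic on $\Bb G$, including those that are not algebraic in Totaro's sense.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

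Gillet's Chern classes in higher $K$-theory \cite{Gi} come from the cohomology of the simplicial scheme $\Bb GL_n$, and Bloch \cite{Bl} showed that the universal classes exist in $CH^p(\Bb GL_n;0)$. Lima-Filho \cite[Theorem 4.6]{LF} found cycles that represent them. He pulls back a determinantal variety $\mathbb D^p_n$ of $n\times n$ matrices along the maps
\[
GL_n^r\times\Delta^r\longrightarrow M_n,\qquad
(\bA,\bt)\longmapsto t_0I+t_1A_1+\dots+t_rA_1\cdots A_r .
\]
The resulting cycles are \emph{special}: they match exactly along the faces of the simplices.

For an arbitrary linear algebraic group $G$ one may ask for a formula of this kind, and also which characteristic classes are represented by cycles on $\Bb G$ at all. On the first question, Goncharov constructed Chern cocycles in Grassmannian complexes, and in motivic complexes of weight at most four \cite{Go1,Go2}. Goncharov and Kislinskyi \cite{GK} constructed the generator in weight two for split, simple, simply connected groups.

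On the second question, Totaro's ring $CH^*_G$ \cite{To1} maps to $CH^*(\Bb G;0)$. It does not surject onto $H^{2*}(BG,\Z)$, as one sees from the examples of Atiyah and Hirzebruch \cite{AH} or from the Euler class of $SO_{2m}$, $m\ge2$ \cite{Fi}. Edidin and Graham \cite{EG1} showed that, for connected reductive $G$, topological classes become algebraic modulo torsion on Zariski locally trivial bundles. The motivic cohomology of $\Bb G$ itself has been computed in particular cases: in weight two for simply connected groups (see \cite{BD,GK}), modulo $2$ for orthogonal and spin groups \cite{SV,Ta1}, and in low weights for $PGL_n$ \cite{Ta2}.

We treat all groups and all weights. Linear interpolation is not enough for this: if $\Gm$ acts on $\bba^2$ by scalars, then $\sum t_iA_1\cdots A_i\,v$ vanishes in codimension one, so it cannot produce $c_1^2$. For a representation $V$ of $G$ and $\bv=(v_1,\dots,v_d)\in V^d$ we use instead
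\begin{equation}\label{eq:L}
L_r(\bv,\bA,\bt):=\sum_{s=1}^{d}\ \sum_{0\le i_1<\dots<i_s\le r}
t_{i_1}^{\,d-s+1}t_{i_2}\cdots t_{i_s}\,(A_1\cdots A_{i_1})\,v_s .
\end{equation}
Lima-Filho's map is the case $d=1$, $V=M_n$, $v_1=I$. Every class in $CH^p_G$ is the class of a $G$-invariant cone $\Gamma$ in some $V$, and in Section \ref{sec:constr} we prove the following.

\medskip
\noindent{\bf Theorem \ref{thm:explicit}.} {\it Let $G$ be a linear algebraic group over a field, let $\Gamma\subset V$ be an invariant cone of codimension $p$, and let $d\ge p$. The cycles $L_r^*\Gamma$ form a special cycle on $V^d\times\Bb G$ that represents $[\Gamma]$ and is compatible with all homomorphisms $H\to G$. For $\bv$ in a dense open subset of $V^d$ they form a special cycle on $\Bb G$ itself that represents $[\Gamma]$.}
\medskip

The bound $d\ge p$ is optimal. The main point is that the determinants of the coefficients of $v_1,\dots,v_d$ in \eqref{eq:L} belong to a system of parameters in $\bt$, whatever $\bA$ is. In Section \ref{sec:res} we recall a supply of invariant cones, the resultant cycles, which replace determinantal varieties.

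No interpolation in a representation can reach a class outside the image of $CH^*_G$. Nevertheless, all such classes are represented by cycles.

\medskip
\noindent{\bf Theorem \ref{thm:all}.} {\it For every complex linear algebraic group $G$ and every $p\ge0$, the cycle maps
\[
CH^p(\Bb G;0)\to H^{2p}(BG,\Z),\qquad CH^p(\Bb G;-1)\to H^{2p+1}(BG,\Z)
\]
are isomorphisms. Every class in $H^{2p}(BG,\Z)$ is represented by a special cycle, which is unique up to a boundary.}
\medskip

Neither connectedness nor reductivity is assumed, and no prime is inverted. For finite groups the isomorphisms follow directly from Suslin's computation of the motivic cohomology of $\C$; compare \cite{KN}. In general they rest on a resolution of $\Bb G$ by varieties paved by affine spaces.

We obtain a formula for a cycle representing $x\in H^{2p}(BG,\Z)$ whenever $x$ comes from $CH^p_G$, and for every $x$ when $G$ is finite (Proposition \ref{prop:finite}). For arbitrary $G$ and $x$ we obtain a formula for $t(G)\,x$, where $t(G)$ is the torsion index (Corollary \ref{cor:tG}). For the remaining classes we prove existence and uniqueness, but give no closed formula.

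Section \ref{sec:fields} deals with split groups over other fields. It gives an \'etale form of Theorem \ref{thm:all} in cohomological dimension at most two, computes the part at the characteristic, and proves the following.

\medskip
\noindent{\bf Theorem \ref{thm:cyclo}.} {\it If $G$ is split reductive, every class in $H^{2p}(BG,\Z)$ is represented by a special cycle defined over $\Q(\mu_\infty)$.}

\section{Preliminaries on simplicial schemes and equivariant Chow groups}

\subsection{Conventions and notation}

We work over a field $k$. Linear algebraic groups are smooth and affine, and may be disconnected. Our simplicial schemes have flat face maps $\delta_j$, and their terms are disjoint unions of smooth quasi-projective varieties. The cycle group of a disjoint union is the product of the cycle groups. The cofaces of $\Delta^\bullet$ are denoted by $\partial_j$.

Let $f$ be a morphism of smooth varieties and $\Gamma$ a cycle of codimension $p$ on the target. If $f^{-1}|\Gamma|$ has codimension at least $p$, then the cycle $f^*\Gamma$ is defined. This operation is functorial whenever it is defined, and it agrees with flat pull-back \cite[Ch.~8]{Fu}.

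For a smooth $G$-variety $Y$, the bar construction $\Bb(Y,G)$ has terms $Y\times G^r$. The face $\delta_0$ sends $(y,A_1,\dots,A_r)$ to $(A_1^{-1}y,A_2,\dots,A_r)$. The face $\delta_j$ multiplies $A_j$ and $A_{j+1}$ for $0<j<r$, and $\delta_r$ omits $A_r$. We put $\Bb G:=\Bb(\Spec k,G)$. Over $\C$, we write $BG$ for the classifying space of the Lie group $G(\C)$.

\subsection{Special cycles}

Let $\cZ^p(X;*)$ be Bloch's complex. For $m\in\Z$ put
\[
\cZ^p(X_\bullet;m):=\prod_{r\ge0}\cZ^p(X_r;r+m),\qquad
(d\beta)_r:=\hat\partial\beta_r+(-1)^{m-1}\hat\delta\beta_{r-1},
\]
where $\hat\partial=\sum(-1)^j\partial_j^*$ and $\hat\delta=\sum(-1)^j\delta_j^*$. The homology of this complex is $CH^p(X_\bullet;m)$. The paper \cite{LF} uses the subcomplex of cycles equidimensional over the simplices. We need the full complex, because for a finite group that subcomplex is zero when $p>0$.

A map that is a quasi-isomorphism for each $r$ is a quasi-isomorphism of total complexes, by the Milnor sequence for the finite truncations. The comparison between Bloch's complex and the motivic complex is natural for flat morphisms (\cite{Vo1}, \cite[Lecture 19]{MVW}). Hence
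\[
CH^p(X_\bullet;m)=H^{2p-m}(X_\bullet,\Z(p)),
\]
which provides products and arbitrary pull-backs.

Following \cite{LF}, we call $\gamma\in\cZ^p(X_\bullet;0)$ a \emph{special cycle} if
\[
\partial_j^*\gamma_r=\delta_j^*\gamma_{r-1}\qquad(r\ge1,\ 0\le j\le r).
\]
This implies $d\gamma=0$.

\begin{lemma}\label{lem:special}
Every class in $CH^p(X_\bullet;0)$ is represented by a special cycle.
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\begin{lemma}\label{lem:htpy}
Let $\Theta$ be a special cycle on $X_\bullet\times\bba^1$. Suppose that, for $\lambda=0,1$, each $\Theta_r$ meets the product of $X_r\times\{\lambda\}$ with each face properly. Then the restrictions of $\Theta$ to $\lambda=0$ and $\lambda=1$ are homologous.
\end{lemma}
\begin{proof}
The cycles in good position with respect to $X_r\times\{0,1\}$ form a quasi-isomorphic subcomplex of $\cZ^p(X_r\times\bba^1;*)$, and pull-back from $X_r$ to this subcomplex is a quasi-isomorphism \cite[\S2]{Bl}. The same then holds for the total complexes. Both restrictions are left inverse to the pull-back, so they agree on homology.
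\end{proof}

\subsection{The comparison with Totaro's ring}\label{ss:kappa}

Choose a representation $V$ with an invariant open subset $U$, whose complement has codimension $>p$, such that $U\to U/G$ is a torsor over a quasi-projective variety. Every representation is a summand of such a $V$. By definition $CH^p_G=CH^p(U/G)$; see \cite{To1,EG2}. Consider the flat maps
\begin{equation}\label{eq:span}
\Bb G\xleftarrow{\ \pi\ }\Bb(U,G)\xrightarrow{\ q\ }U/G .
\end{equation}
Removing a subset of codimension $>p$ does not change $\cZ^p(-;*)$. By homotopy invariance, $\pi^*$ is therefore an isomorphism in weight $p$. Put
\[
\kappa:=(\pi^*)^{-1}q^*\colon CH^p_G\longrightarrow CH^p(\Bb G;0).
\]
Comparing two choices with their product shows that $\kappa$ does not depend on $U$. It is a ring homomorphism, is natural in $G$, and preserves Chern classes of representations. Over $\C$, its composite with the cycle map to $H^{2p}(BG,\Z)$ is Totaro's cycle map.

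A cycle $\Gamma$ on a representation $V$ is \emph{invariant} if its pull-backs under the action and the projection $G\times V\to V$ coincide. It then has a class $[\Gamma]\in CH^*_G(V)=CH^*_G$. We call $\Gamma$ a \emph{cone} if its support is stable under scalars.

Every class in $CH^p_G$ is the class of an invariant cone. Indeed, pull back a cycle from $U/G$ and take its closure $\Gamma$ in $V$. The closure of the family $\lambda^{-1}\Gamma$ in $V\times\bba^1$ is an invariant rational equivalence between $\Gamma$ and its tangent cone at $0$.

\section{Constructing cycles in $\Bb G$}\label{sec:constr}

\subsection{Interpolations}

Let $f\colon X_\bullet\to\Bb G$ be a simplicial morphism, and write $f_r(x)=(A_1(x),\dots,A_r(x))$.

\begin{definition}
An \emph{interpolation} with values in a representation $V$ is a sequence of morphisms $L_r\colon X_r\times\Delta^r\to V$, $r\ge0$, such that
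\begin{equation}\label{eq:interp}
L_r(x,\partial_j\bt)=
\begin{cases}
A_1(x)\,L_{r-1}(\delta_0x,\bt),&j=0,\\
L_{r-1}(\delta_jx,\bt),&1\le j\le r.
\end{cases}
\end{equation}
It is \emph{transverse} to an invariant cycle $\Gamma$ of codimension $p$ if every $L_r^{-1}|\Gamma|$ has codimension at least $p$.
\end{definition}

\begin{proposition}\label{prop:class}
If $L$ is transverse to $\Gamma$, then $L^*\Gamma:=(L_r^*\Gamma)_{r\ge0}$ is a special cycle that represents $f^*\kappa[\Gamma]$.
\end{proposition}
\begin{proof}
Since $|\Gamma|$ is invariant, \eqref{eq:interp} identifies the intersection of $L_r^{-1}|\Gamma|$ with the $j$-th facet with the preimage of $L_{r-1}^{-1}|\Gamma|$ under the flat map $\delta_j\times1$. By induction, $L_r^{-1}|\Gamma|$ meets all faces properly. Functoriality of pull-back now gives $\partial_j^*L_r^*\Gamma=\delta_j^*L_{r-1}^*\Gamma$. For $j=0$ we also use the invariance of $\Gamma$.

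To identify the class we may replace $(V,\Gamma,L)$ by $(V\oplus V',\Gamma\times V',(L,0))$, and so assume that $V$ contains an open set $U$ as in \S\ref{ss:kappa}. Let $X^U_\bullet$ be the pull-back of $\Bb(U,G)$ along $f$. Its terms are $X_r\times U$. It has flat maps $\pi$ to $X_\bullet$ and $q$ to $U/G$, and $\pi^*$ is an isomorphism in weight $p$. By the definition of $\kappa$, it suffices to show that $\pi^*L^*\Gamma$ represents $q^*[\Gamma]$.

The morphisms
\[
H_r(x,u,\lambda,\bt):=(1-\lambda)L_r(x,\bt)+\lambda u
\]
form an interpolation on $X^U_\bullet\times\bba^1$. Where $\lambda\ne0$ they are smooth, and at $\lambda=0$ they are transverse to $\Gamma$ by hypothesis. Thus $H$ and its restrictions to $\lambda=0,1$ are transverse to $\Gamma$. By the first paragraph, Lemma \ref{lem:htpy} applies to $H^*\Gamma$.

The restriction to $\lambda=0$ is $\pi^*L^*\Gamma$. The restriction to $\lambda=1$ is the pull-back under $q$ of the special cycle $(\bar\Gamma\times\Delta^r)_r$ on the constant simplicial scheme $U/G$, where $\bar\Gamma=(\Gamma|_U)/G$. For a constant simplicial scheme, projection to the component $r=0$ is a quasi-isomorphism. This last cycle therefore represents $[\bar\Gamma]=[\Gamma]$.
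\end{proof}

\subsection{Interpolation of degree $d$}

Fix $d\ge1$ and $V\ne0$. For $\bA\in G^r$ put $g_0=1$ and $g_i=A_1\cdots A_i$. For $1\le s\le d$ define
\begin{equation}\label{eq:Lambda}
\Lambda_s(\bA,\bt):=\sum_{0\le i_1<\dots<i_s\le r}t_{i_1}^{\,d-s+1}t_{i_2}\cdots t_{i_s}\;g_{i_1}\ \in\ \operatorname{End}(V).
\end{equation}
Then \eqref{eq:L} reads $L_r=\sum_s\Lambda_sv_s$, and it is homogeneous of degree $d$ in $\bt$. We regard $\Delta^r$ as the open subset $\sum t_i\neq0$ of $\bbp^r$.

Setting $t_j=0$ removes exactly the terms that involve the index $j$. The face $\delta_j$ deletes $g_j$ from the list $(g_0,\dots,g_r)$, and for $j=0$ it also multiplies the remaining entries by $A_1^{-1}$. Hence $L$ is an interpolation on $V^d\times\Bb G$, where $V^d$ is a constant factor. For fixed $\bv$ it is an interpolation on $\Bb G$.

\begin{lemma}\label{lem:sop}
For every geometric point $\bA$ of $G^r$, the subset of $\bbp^r$ on which all of $\Lambda_1,\dots,\Lambda_d$ are singular has codimension at least $d$. It is empty if $r<d$.
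\end{lemma}
\begin{proof}
For $d<s\le r+1$, define $\Lambda_s$ by \eqref{eq:Lambda} with the exponent $d-s+1$ replaced by $1$. Suppose that $\bt$ has exactly $s$ nonzero coordinates. Then $\Lambda_s(\bA,\bt)$ has a single nonzero term, which is a multiple of some $g_i$, so it is invertible. Hence the forms
\[
\det\Lambda_1,\ \dots,\ \det\Lambda_{r+1},
\]
all of positive degree, have no common zero in $\bbp^r$. This settles the case $r<d$. If $r\ge d$, the zero set of the first $d$ forms misses the zero set of the other $r+1-d$. Its dimension is therefore at most $r-d$.
\end{proof}

This argument is a matrix version of the proof that the elementary symmetric functions are a system of parameters in every Stanley--Reisner ring; see \cite[Theorem 3.1]{HM}.

\begin{theorem}\label{thm:explicit}
Let $G$ be a linear algebraic group over $k$. Let $\Gamma$ be an invariant cycle of codimension $p\ge1$ on a representation $V$, and let $d\ge p$.
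\begin{enumerate}[\rm i.]
\item The cycles $L_r^*\Gamma$ form a special cycle on $V^d\times\Bb G$ that represents $\kappa[\Gamma]$. They meet every fibre over $G^r$ properly. Their pull-back along any homomorphism $H\to G$ is the corresponding special cycle for $H$.
\item If $\Gamma$ is a cone, there is a dense open subset $\Omega\subset V^d$ with the following property. For every $\bv\in\Omega(k)$, the cycles $L_r(\bv,-,-)^*\Gamma$ form a special cycle on $\Bb G$ that represents $\kappa[\Gamma]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\bA$. If some $\Lambda_s(\bA,\bt)$ is invertible, then $\bv\mapsto L_r(\bv,\bA,\bt)$ is a surjective linear map, so the preimage of $|\Gamma|$ has codimension $p$ in $V^d$. The other values of $\bt$ have codimension at least $d\ge p$, by Lemma \ref{lem:sop}. Thus $L_r^{-1}|\Gamma|$ has codimension at least $p$ in each fibre over $G^r$. Proposition \ref{prop:class} and functoriality of pull-back prove (i).

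For (ii), homogeneity allows us to define closed sets
\[
W_r(\bv):=\{(\bA,\bt)\in G^r\times\bbp^r\mid L_r(\bv,\bA,\bt)\in|\Gamma|\}.
\]
Let $r<p$. By Lemma \ref{lem:sop}, the map $\bv\mapsto L_r(\bv,\bA,\bt)$ is surjective for all $(\bA,\bt)$. So the total family of the $W_r(\bv)$ has codimension $p$ in $V^d\times G^r\times\bbp^r$. Hence there is a dense open $\Omega\subset V^d$ over which $W_r(\bv)$ has codimension at least $p$ for all $r<p$.

We show by induction that, for $\bv\in\Omega$, the same bound holds for every $r\ge p$. Let $W$ be an irreducible component of $W_r(\bv)$. Suppose first that $W$ meets the hyperplane $t_r=0$. The intersection lies in $W_{r-1}(\bv)\times G$, so by induction it has dimension at most $\dim G^r+r-1-p$. Hence $\dim W\le\dim G^r+r-p$. If $W$ misses the hyperplane, it is both proper and affine over $G^r$, hence finite over $G^r$. Its codimension is then at least $r\ge p$.

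The interpolation $L(\bv,-,-)$ is therefore transverse to $\Gamma$, and Proposition \ref{prop:class} applies.
\end{proof}

\begin{remark}
If $k$ is finite, $\Omega(k)$ may be empty. In that case choose two closed points of $\Omega$ of coprime degrees. The push-forwards to $k$ of the corresponding cycles are special, and they represent $\kappa[\Gamma]$ multiplied by these degrees. An integral combination of the two represents $\kappa[\Gamma]$.
\end{remark}

\begin{example}
Let $GL_n$ act on $M_n$ by left multiplication. Let $\mathbb D^p_n$ be the locus where the last $n-p+1$ columns are dependent. Its class is the $p$-th Chern class of the standard representation \cite[\S14.4]{Fu}. For $d=1$ and $v_1=I$, transversality is checked in \cite[Proposition 4.4]{LF}, and Proposition \ref{prop:class} identifies the class of Lima-Filho's Chern cycle.
\end{example}

\begin{example}\label{ex:Gm}
Let $\Gm$, or a smooth subgroup $\mu_N$, act on $\bba^p$ by scalars. Take $\Gamma=\{0\}$, $d=p$, and the standard basis for $\bv$. The $\Lambda_s$ are now scalars. By Lemma \ref{lem:sop}, the equations
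\[
\Lambda_1(\bA,\bt)=\dots=\Lambda_p(\bA,\bt)=0
\]
define a cycle $Z^p(\bA)$ of codimension $p$ in $\Delta^r$ for every $\bA$. By Proposition \ref{prop:class}, these cycles represent $c_1^p$.

This also shows that the bound $d\ge p$ cannot be lowered. If $d<p$, then for every $\bv$ the map $L_r$ vanishes on all the $Z^d(\bA)$. These have codimension $d$, and they are not all empty because $c_1^d\ne0$ on $\Bb\Gm$.
\end{example}

Since our cycles meet all fibres over $G^r$ properly, they can be evaluated on arbitrary matrices without moving.

\begin{corollary}
Let $X=\Spec R$ be a smooth affine variety, and take $d=p$. Pulling back $\Gamma$ along \eqref{eq:L}, for $\bA\in G(R)^r$, defines a chain map from the bar complex of $G(R)$ to $\cZ^p(X\times V^p;*)$. The induced map $H_r(G(R),\Z)\to CH^p(X;r)$ is the slant product with $\mathrm{ev}^*\kappa[\Gamma]$, where $\mathrm{ev}\colon X\times\Bb G(R)\to\Bb G$ is the evaluation map.
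\end{corollary}
\begin{proof}
The fibrewise statement in Theorem \ref{thm:explicit}(i) shows that $L$ is transverse to $\Gamma$ on $X\times V^p\times\Bb G(R)$. Apply Proposition \ref{prop:class}.
\end{proof}

For $\Gamma=\mathbb D^p_n$ and $n$ large, composing with the Hurewicz map gives Gillet's Chern class $K_r(R)\to CH^p(X;r)$, by the same formula for all $r\ge1$.

\section{Resultant cycles and the torsion index}\label{sec:res}

A variety is \emph{paved} if it has a finite filtration by closed subsets whose successive differences are affine spaces. We call $G$ \emph{split} if it contains a $k$-split connected solvable subgroup $B$ such that $F:=G/B$ is projective and paved. By the Bruhat decomposition, this holds for split reductive groups, and for every linear algebraic group over an algebraically closed field. In the second case $B$ is a Borel subgroup of $G^0$.

Assume that $G$ is split. Let $T\subset B$ be a split maximal torus, with character group $\hat T$. Then $B/T$ is an affine space, torsors under $T$ and $B$ are Zariski locally trivial, and $CH^*_G(F)=\Sym\hat T$. Write $\varpi\colon F\to\Spec k$ for the structure map.

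Each $\chi\in\hat T$ is the first Chern class of an equivariant line bundle $\cL_\chi$ on $F$. By Chevalley's theorem, one of these bundles is ample. Hence the characters with $\cL_\chi$ globally generated span $\hat T$.

Let $\chi_1,\dots,\chi_m$ be such characters, where $m=p+\dim F$. Put $V=\bigoplus_iH^0(F,\cL_{\chi_i})$. The pairs $(x,\sigma)$ with $\sigma_i(x)=0$ for all $i$ form a subbundle of $F\times V$ of corank $m$. We define the \emph{resultant cycle} $\operatorname{Res}(\chi_1,\dots,\chi_m)$ to be its push-forward to $V$. This is an invariant cone of codimension $p$, supported on the tuples of sections that have a common zero. The subbundle is the zero scheme of the tautological section of $\bigoplus\cL_{\chi_i}$, so
\begin{equation}\label{eq:res}
[\operatorname{Res}(\chi_1,\dots,\chi_m)]=\varpi_*(\chi_1\cdots\chi_m).
\end{equation}

The \emph{torsion index} $t(G)$ is the positive generator of $\varpi_*(\Sym^{\dim F}\hat T)\subset\Z$. Fix $a\in\Sym^{\dim F}\hat T$ with $\varpi_*a=t(G)$. The projection formula gives
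\begin{equation}\label{eq:proj}
t(G)\,x=\varpi_*(a\cdot x|_T)
\end{equation}
for $x\in CH^*_G$, and over $\C$ also for $x\in H^*(BG,\Z)$. This use of the torsion index goes back to Grothendieck; see \cite{To2}.

\begin{corollary}\label{cor:tG}
Let $G$ be split over a field $k\subset\C$, and let $x\in H^{2p}(BG,\Z)$ with $p\ge1$. Write $a\cdot x|_T=\sum n_\alpha\,\chi_{\alpha,1}\cdots\chi_{\alpha,m}$ with all $\cL_{\chi_{\alpha,i}}$ globally generated. Then, for general parameters $\bv$, the special cycle
\[
\sum_\alpha n_\alpha\,L^*\operatorname{Res}(\chi_{\alpha,1},\dots,\chi_{\alpha,m})
\]
is defined over $k$ and represents $t(G)\,x$.
\end{corollary}
\begin{proof}
Combine \eqref{eq:res}, \eqref{eq:proj} and Theorem \ref{thm:explicit}.
\end{proof}

The same two formulas give the known facts that, over $\C$,
\begin{equation}\label{eq:rat}
CH^p_G\otimes\Q\cong H^{2p}(BG,\Q),\qquad H^{\mathrm{odd}}(BG,\Q)=0 .
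\end{equation}
Indeed, they show that the cokernel of Totaro's cycle map is killed by $t(G)$. Its kernel and the odd cohomology restrict to zero on $T$, so they too are killed by $t(G)$.

\section{The integral characteristic classes}

\begin{theorem}\label{thm:all}
Let $G$ be a linear algebraic group over $\C$, and let $p\ge0$. The cycle map
\[
\cl\colon CH^p(\Bb G;m)\longrightarrow H^{2p-m}(BG,\Z)
\]
is an isomorphism for $m=0$ and $m=-1$. Every class in $H^{2p}(BG,\Z)$ is represented by a special cycle, which is unique up to a boundary.
\end{theorem}

The range is sharp. For $m=1$ the map has kernel $\C^\times$ when $G=1$ and $p=1$. For $m=-2$ it is not surjective when $G=\Gm$.

\subsection{The motive of $\Bb G$}

Let $k$ be perfect. We work in the category $DM^{\mathrm{eff}}(k)$ of unbounded effective motives, with its usual homotopy colimits. For an abelian group $A$, the cancellation theorem \cite{Vo3} gives
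\begin{equation}\label{eq:cancel}
R\Hom(\Z(j)[2j],A(p))=R\Gamma(k,A(p-j))[-2j],
\end{equation}
which is zero for $j>p$.

\begin{definition}
Let $\cP$ be the smallest class of motives that contains $\Z(j)[2j]$ for all $j\ge0$ and is closed under extensions and homotopy colimits.
\end{definition}

Desuspension is not among the permitted operations. For a smooth $G$-variety $Y$ put $M_G(Y):=\hocolim_rM(Y\times G^r)$, so that $M_G(\Spec k)=M(\Bb G)$. We need two properties of this construction.
\begin{enumerate}[(a)]
\item If a diagram of $G$-varieties $Y_i$ over $Y$ satisfies $\hocolim M(Y_i)\simeq M(Y)$, then $\hocolim M_G(Y_i)\simeq M_G(Y)$. To see this, tensor with $M(G^r)$ and interchange the colimits.
\item If $G\times H$ acts on $Y$, and $Y\to Y/H$ is a Zariski locally trivial $H$-torsor, then $M_{G\times H}(Y)\simeq M_G(Y/H)$. Indeed, $\Bb(Y,H)$ is the \v Cech nerve of $Y\to Y/H$, and this map has local sections. Now apply (a).
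\end{enumerate}

\begin{proposition}\label{prop:P}
If $G$ is split, then $M(\Bb G)\simeq\hocolim_sM_G(F^{s+1})$. The motives $M_G(F^{s+1})$ and $M(\Bb G)$ all lie in $\cP$.
\end{proposition}
\begin{proof}
The variety $F$ has a rational point, so the \v Cech nerve $F^{\bullet+1}\to\Spec k$ is contractible. The first assertion follows from (a). It remains to show that $M_G(F\times Y)\in\cP$ for $Y=F^s$.

The map $G/T\to F$ is a Zariski locally trivial bundle of affine spaces, so $M_G(F\times Y)\simeq M_G(G/T\times Y)$. Let $G\times T$ act on $G\times Y$ by $(g,\tau)(h,y)=(gh\tau^{-1},gy)$. Applying (b) to each of the two factors gives
\[
M_G(G/T\times Y)\simeq M_{G\times T}(G\times Y)\simeq M_T(Y).
\]

Write $T=\Gm^n$ and $E_N=(\bba^N\setminus0)^n$. The inclusion $E_N\to E_{N+1}$ is $\bba^1$-homotopic to a constant map, so $\hocolim M(E_N)\simeq\Z$. By (a) and (b),
\[
M_T(Y)\simeq\hocolim_NM(Y_N),\qquad Y_N:=(Y\times E_N)/T .
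\]
The smooth variety $Y_N$ is a bundle over $(\bbp^{N-1})^n$ with fibre $Y$, and it is trivial over each standard cell. Since $Y$ is paved, so is $Y_N$.

Remove the cells of $Y_N$ one at a time, beginning with a closed one. A cell $C$ of codimension $j$ that is closed in an open subset $O\subset Y_N$ gives a Gysin triangle
\[
M(O\setminus C)\to M(O)\to\Z(j)[2j].
\]
So $M(Y_N)$ is an iterated extension of motives $\Z(j)[2j]$, and it lies in $\cP$.
\end{proof}

Descent along $BT\to BG$ is a familiar device in topology; see for instance \cite{Ki,BLR}. What matters here is that the motivic version resolves $\Bb G$, and involves only objects of $\cP$.

Rational motivic cohomology satisfies \'etale descent \cite[Lecture 14]{MVW}, and $U\to U/G$ has \'etale local sections. Both maps in \eqref{eq:span} are therefore isomorphisms with coefficients in $\Q(p)$. For every $G$ we obtain
\begin{equation}\label{eq:Q}
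H^{2p}(\Bb G,\Q(p))=CH^p_G\otimes\Q,\qquad H^n(\Bb G,\Q(p))=0\quad(n>2p).
\end{equation}

\subsection{Proof of Theorem \ref{thm:all}}

We use the Betti realization $M\mapsto M_B$ from $DM^{\mathrm{eff}}(\C)$ to $D(\Z)$ \cite[\S2.1]{Ay}. It is monoidal and preserves homotopy colimits. It sends $M(X)$ to the singular chains of $X(\C)$ and $\Z(1)$ to $\Z$. In particular it sends $M(\Bb G)$ to the chains of $BG$, and this defines $\cl$ with any coefficients.

We also use Suslin's theorem \cite{Su}. For $q\ge0$, the complex $R\Gamma(\C,\Z/N(q))$ is $\mu_N^{\otimes q}$ in degree zero, and is generated by the $q$-th power of a generator in weight one. In weight one, the realization is the isomorphism $\mu_N\cong\Z/N$ given by the exponential sequence. By multiplicativity, and passing to the limit over $N$, it gives isomorphisms
\begin{equation}\label{eq:suslin}
R\Gamma(\C,\Q/\Z(q))\simeq\Q/\Z\qquad(q\ge0).
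\end{equation}

\begin{claim}\label{cl:torsion}
The map $H^n(\Bb G,\Q/\Z(p))\to H^n(BG,\Q/\Z)$ is bijective for $n\le2p+1$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $K(M)$ be the cone of
\[
R\Hom(M,\Q/\Z(p))\longrightarrow R\Hom(M_B,\Q/\Z).
\]
By \eqref{eq:cancel} and \eqref{eq:suslin}, the complex $K(\Z(j)[2j])$ is zero for $j\le p$, and it is $\Q/\Z[-2j]$ for $j>p$. In both cases its cohomology lies in degrees $\ge2p+2$.

The functor $K$ is exact and takes homotopy colimits to homotopy limits. Complexes with cohomology in degrees $\ge2p+2$ are closed under extensions and homotopy limits. So $K(M)$ has this property for all $M\in\cP$. Proposition \ref{prop:P} now gives the claim.
\end{proof}

\begin{claim}\label{cl:rational}
The map $H^n(\Bb G,\Q(p))\to H^n(BG,\Q)$ is surjective for $n=2p-1$, and bijective for $n=2p$ and $n=2p+1$.
\end{claim}
\begin{proof}[Proof of Claim]
This follows from \eqref{eq:rat} and \eqref{eq:Q}.
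\end{proof}

For $n=2p$ or $2p+1$, compare the motivic and singular versions of the exact sequence
\[
H^{n-1}(\Q)\to H^{n-1}(\Q/\Z)\to H^n(\Z)\to H^n(\Q)\to H^n(\Q/\Z).
\]
By the two claims, the first comparison map is surjective, and the second, fourth and fifth are bijective. The five lemma shows that the third is bijective. The assertion about special cycles follows from Lemma \ref{lem:special}. \qed

\begin{corollary}
A class in $H^{2p}(BG,\Z)$ is represented by a cycle $L^*\Gamma$, for some interpolation $L$ on $\Bb G$ and some invariant cycle $\Gamma$, if and only if it lies in the image of Totaro's cycle map. The map $\kappa$ is an isomorphism in degree $p$ if and only if Totaro's cycle map is.
\end{corollary}
\begin{proof}
Use Proposition \ref{prop:class} and Theorems \ref{thm:explicit} and \ref{thm:all}.
\end{proof}

For example, the Euler class of $SO_{2m}$, $m\ge2$, is represented by a special cycle, but by no cycle of the form $L^*\Gamma$.

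\subsection{A formula for finite groups}

Let $G$ be finite of order $N$, let $k=\C$, and let $p\ge1$. The cycles of Example \ref{ex:Gm} define a chain map
\[
Z^p\colon C_*(\mu_N)\longrightarrow\cZ^p(\C;*)
\]
on the bar complex. The class $c_1^p$ generates $H^{2p}(\mu_N,\Z)\cong\Z/N$. So we can fix a chain $b\in C_{2p}(\mu_N)$, with $\partial b=Nb'$ for some $b'$, on which $c_1^p$ takes the value $1$ modulo $N$.

\begin{proposition}\label{prop:finite}
Let $u$ be an integral $2p$-cocycle on $G$, and put
\[
w(A_1,\dots,A_{2p-1}):=\sum_{A\in G}u(A_1,\dots,A_{2p-1},A).
\]
Define $\beta\in\cZ^p(\Bb G;0)$ by
\[
\beta_{2p-1}(\bA)=w(\bA)\,Z^p(b'),\qquad\beta_{2p}(\bA)=u(\bA)\,Z^p(b),
\]
and let all other components be zero. Then $d\beta=0$ and $\cl(\beta)=[u]$.
\end{proposition}
\begin{proof}
Summing the cocycle identity over its last variable gives $\hat\delta w=Nu$. Hence $\phi:=w\cdot b'+u\cdot b$ is a chain map $C_*(G)\to C_*(\mu_N)$. It follows that $\beta=Z^p\circ\phi$ is a chain map, which means that $d\beta=0$.

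For a finite group $S$, the group $CH^p(\Bb S;0)$ consists of the homotopy classes of chain maps $C_*(S)\to\cZ^p(\C;*)$. The map $\cl$ is composition with a fixed morphism $\cZ^p(\C;*)\to\Z[2p]$ in $D(\Z)$. So if the cocycle $z$ represents $c_1^p$, then $\cl(\beta)=\phi^*[z]=z(b)[u]$. This equals $[u]$, because $z(b)\equiv1\pmod N$ and $N[u]=0$.
\end{proof}

This gives explicit cycles for the Atiyah--Hirzebruch classes in $H^4((\Z/\ell)^3,\Z)$.

\section{Other ground fields}\label{sec:fields}

Let $k$ be a perfect field of exponential characteristic $e$. We use two descriptions of its motivic cohomology. For $N$ prime to $e$, the Beilinson--Lichtenbaum theorem \cite{Vo2} states that
\[
R\Gamma(k,\Z/N(q))\simeq\tau_{\le q}R\Gamma_{\et}(k,\mu_N^{\otimes q}).
\]
If $e>1$, the theorem of Geisser and Levine \cite{GL} gives $R\Gamma(k,\Z/e(q))=0$ for $q>0$, because $k$ is perfect.

\begin{theorem}\label{thm:fields}
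Let $G$ be split over $k$.
\begin{enumerate}[\rm i.]
\item If $k$ has cohomological dimension at most $2$, then for $n\le2p$
\[
H^n(\Bb G,\Z[1/e](p))\xrightarrow{\ \cong\ }H^n_{\et}(\Bb G,\Z[1/e](p)).
\]
\item If $e>1$ and $G$ is split reductive with Weyl group $W$, then restriction to $T$ is an isomorphism
\[
H^{2p}(\Bb G,\Z_{(e)}(p))\xrightarrow{\ \cong\ }(\Sym^p\hat T)^W\otimes\Z_{(e)} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $A=\Q/\Z[1/e]$. \'Etale cohomology with coefficients in $A(p)$ is represented in $DM^{\mathrm{eff}}(k)$; see \cite[Lectures 9, 10]{MVW}. Let $K(M)$ be the cone of the map from motivic to \'etale cohomology with these coefficients. By \eqref{eq:cancel}, the projective bundle formula and the Beilinson--Lichtenbaum theorem,
\[
K(\Z(j)[2j])=\bigl(\tau_{>p-j}R\Gamma_{\et}(k,A(p-j))\bigr)[-2j].
\]
This vanishes for $j\le p-2$. For $j\ge p-1$ its cohomology lies in degrees $\ge2p$. As in Claim \ref{cl:torsion}, we conclude that
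\begin{equation}\label{eq:etcone}
H^i(K(M(\Bb G)))=0\qquad(i<2p).
\end{equation}
With coefficients in $\Q(p)$ the comparison map is an isomorphism. So the cone for $\Z[1/e](p)$ is $K(M(\Bb G))[-1]$, whose cohomology lies in degrees $\ge2p+1$.

(ii) Put $A=\Q/\Z_{(e)}$. By the theorem of Geisser and Levine, $R\Hom(\Z(j)[2j],A(p))$ is $A[-2p]$ for $j=p$, and zero otherwise. Hence $R\Hom(M,A(p))$ lies in degrees $\ge2p$ for all $M\in\cP$. The resolution in Proposition \ref{prop:P} now shows that $H^{2p-1}(\Bb G,A(p))=0$, and that $H^{2p}(\Bb G,A(p))$ injects into
\[
H^{2p}(M_G(F),A(p))=\Sym^p\hat T\otimes A .
\]
By \eqref{eq:Q} and \cite[Proposition 6]{EG2}, we have $H^{2p}(\Bb G,\Q(p))=(\Sym^p\hat T)^W\otimes\Q$. The coefficient sequence therefore identifies $H^{2p}(\Bb G,\Z_{(e)}(p))$ with the kernel of the map from this group to $\Sym^p\hat T\otimes A$. That kernel is $(\Sym^p\hat T)^W\otimes\Z_{(e)}$.
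\end{proof}

Part (i) covers algebraically closed fields, finite fields, $\ell$-adic fields and totally imaginary number fields. The bound $2$ is optimal already for $G=1$, since $H^4_{\et}(k,\Z(2))=H^3(k,\Q/\Z(2))$ is nonzero for $k=\C((x))((y))((z))$.

\begin{theorem}\label{thm:cyclo}
Let $G$ be a split reductive group over $k=\Q(\mu_\infty)\subset\C$. Every class in $H^{2p}(BG,\Z)$ is represented by a special cycle on $\Bb G$ that is defined over $k$.
\end{theorem}

We may assume $p\ge1$. Put $A=\Q/\Z$ and $D=H^{2p-1}(BG,A)$. By \eqref{eq:rat}, the Bockstein map identifies $D$ with the torsion subgroup of $H^{2p}(BG,\Z)$.

\begin{lemma}\label{lem:detect}
There is a finite subgroup $S\subset G(k)$ such that the restriction map $D\to H^{2p-1}(S,A)$ is injective.
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclo}]
The absolute Galois group $\Pi$ of $k$ has cohomological dimension one \cite[II.3.3]{Se}, and it acts trivially on $A(p)$. The Hochschild--Serre spectral sequence gives exact sequences
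\[
0\to H^1(\Pi,H^{n-1}(BG,A))\to H^n_{\et}(\Bb G,A(p))\to H^n(BG,A)^\Pi\to0 .
\]
There are compatible sequences for the constant group $S$ of Lemma \ref{lem:detect}. By \eqref{eq:etcone}, motivic cohomology maps to the middle term bijectively for $n=2p-1$, and injectively for $n=2p$.

The group $\Pi$ acts trivially on $H^{2p-1}(S,A)$, and hence on $D$. So every element of $D$ lifts to $H^{2p-1}(\Bb G,A(p))$. Applying the Bockstein map, we see that all torsion classes in $H^{2p}(BG,\Z)$ are defined over $k$.

Now let $x\in H^{2p}(BG,\Z)$ be arbitrary. By Corollary \ref{cor:tG}, there is $y\in H^{2p}(\Bb G,\Q(p))$, defined over $k$, with the same image as $x$ in $H^{2p}(BG,\Q)$. Let $\bar y$ be its image in $H^{2p}_{\et}(\Bb G,A(p))$. Since $x$ is integral, $\bar y$ vanishes in $H^{2p}(BG,A)$. So $\bar y$ lies in $H^1(\Pi,D)=\Hom(\Pi,D)$.

The restriction of $y$ to $S$ is zero, by \eqref{eq:Q} and because $CH^p_S$ is torsion. Since $\Hom(\Pi,D)$ injects into $\Hom(\Pi,H^{2p-1}(S,A))$, we get $\bar y=0$. Hence $y$ lifts to a class in $CH^p(\Bb G;0)$. The image of this class differs from $x$ by a torsion class, so $x$ is defined over $k$. Lemma \ref{lem:special} provides a special representative.
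\end{proof}

\appendix
\section{Proofs of two lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:special}}

This is the standard rectification argument for cosimplicial simplicial abelian groups. Write $d_j=\partial_j^*$ for the face operators of the simplicial abelian group $\cZ^p(X_r;\bullet)$. Its chain complex is the direct sum of the normalized complex $\mathcal N=\bigcap_{j\ge1}\ker d_j$ and the acyclic degenerate complex $\mathcal D$.

Let $\beta$ be a cycle, let $r\ge1$, and suppose that $d_j\beta_i=\delta_j^*\beta_{i-1}$ for all $1\le i<r$ and all $j$. Put $y_j=\delta_j^*\beta_{r-1}$. When $r\ge2$, the simplicial identities give $d_iy_j=d_{j-1}y_i$ for $i<j$. By the Kan condition there is $z\in\cZ^p(X_r;r)$ with $d_jz=y_j$ for all $j\ge1$. Since $d\beta=0$,
\[
\hat\partial(\beta_r-z)=y_0-d_0z .
\]
This element lies in $\mathcal N$, because $d_j(y_0-d_0z)=d_jy_0-d_0y_{j+1}=0$ for $1\le j\le r-1$.

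Write $\beta_r-z=\nu+\epsilon$, with $\nu\in\mathcal N$ and $\epsilon\in\mathcal D$. Then $d_0\nu=y_0-d_0z$ and $\hat\partial\epsilon=0$. So $\epsilon=\hat\partial c_r$ for some $c_r\in\cZ^p(X_r;r+1)$. The element $\beta_r-\hat\partial c_r=z+\nu$ has faces $y_0,\dots,y_r$.

Replace $\beta$ by $\beta-dc_r$, which changes only the components $r$ and $r+1$, and continue by induction. The total complex is a product, so the $c_r$ assemble into one element $c$. Subtracting $dc$ from the original cycle gives a special cycle. \qed

\subsection{Proof of Lemma \ref{lem:detect}}

Let $N_G(T)$ be the normalizer of $T$. The Tits group \cite{Ti} is a finite subgroup of $N_G(T)(\Q)$ that surjects onto $W$. Let $S_i\subset G(k)$ be the finite group generated by the Tits group and the $i!$-torsion of $T$. The union $S_\infty$ of the $S_i$ is an extension of $W$ by the torsion subgroup of $T(\C)$.

The map $BS_\infty\to BN_G(T)$ is an isomorphism on homology with finite coefficients. This holds for the torus, and it extends to the normalizer by the Serre spectral sequence. The space $G(\C)/N_G(T)(\C)$ is homotopy equivalent to a compact manifold of Euler characteristic one. By the Becker--Gottlieb transfer \cite{BG}, $BN_G(T)\to BG$ is therefore surjective on homology with any coefficients.

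The group $H_{2p-1}(BG,\Z)$ is finite by \eqref{eq:rat}, say of order $n$. The Bockstein map makes it a quotient of $H_{2p}(BG,\Z/n)$, and hence of $H_{2p}(S_\infty,\Z/n)$. By naturality of the Bockstein map and finiteness, $H_{2p-1}(S_i,\Z)\to H_{2p-1}(BG,\Z)$ is surjective for large $i$. Applying $\Hom(-,\Q/\Z)$ proves the lemma with $S=S_i$. \qed

\end{document}
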